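\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Int}{\operatorname{int}}
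\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\SpinC}{\operatorname{Spin}^{c}}

\title{Infinitely Many Stein Structures with the Same Contact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every real dimension $2n\geq4$ we construct a compact simply connected
manifold with infinitely many Stein structures whose boundary contact forms are
strictly identified and whose almost complex structures are homotopic, but whose
completions are pairwise non-symplectomorphic. In dimension four the manifold has
second Betti number two. In dimensions at least six the boundary contact forms
are equal, and the almost complex structures are homotopic relative to the contact
structure.

The examples are obtained by attaching Weinstein handles along stabilized
Legendrian spheres, which alters the topology and preserves symplectic cohomology.
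They are distinguished by the grading of symplectic cohomology in dimension four,
and by its dependence on the characteristic in higher dimensions. This strengthens
Iida's solution of the relative filling problem following Problem~4.96 in the $K3$
problem list. It answers his questions on simply connected examples and on the
remaining dimensions, and a question of Zhou.
\end{abstract}

\section{Introduction}

A contact manifold can have infinitely many Stein fillings. In dimension four they
can differ in homology \cite{OS}, or be homeomorphic and differ in smooth structure
\cite{AEMS}. It is harder to find fillings that differ only symplectically. The
discussion of Problem~4.96 in the $K3$ problem list \cite{K3} raises the following
question.

\begin{question}[Relative question following Problem~4.96]\label{ques:k3}
Can two Stein fillings of one contact $3$--manifold fail to be symplectomorphic,
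although some diffeomorphism between them matches their first Chern classes?
\end{question}

To exclude examples that come from rescaling the symplectic form, Iida
\cite[Problem~1.7]{Iida} requires the boundary contact forms to agree. We state his
version in every dimension.

\begin{problem}[Main problem]\label{prob:main}
Find compact connected Stein domains $(X_i,J_i,\rho_i)$, $i=1,2$, of real dimension
$2n$, with Liouville forms $\lambda_i=d^c_{J_i}\rho_i$, and diffeomorphisms
$f:X_1\to X_2$ and $\tau:\partial X_1\to\partial X_2$ such that
\[
 f^*c_1(J_2)=c_1(J_1),\qquad
 \tau^*(\lambda_2|_{\partial X_2})=\lambda_1|_{\partial X_1},
\]
while the two domains are neither symplectomorphic nor Weinstein homotopic after
pullback by a diffeomorphism.
\end{problem}

Iida solves this problem for $n=2$ with a pair of conjugate Stein structures on the
complement of a curve in a fake projective plane \cite[Theorem~1.8]{Iida}. His proof
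uses the rigidity of the fundamental group of a ball quotient, and the two structures
have different canonical $\SpinC$ structures. He also shows that there is no solution
for $n=1$, and deduces solutions for odd $n\geq5$ from work of Kartal \cite{Kartal}.
He asks for a simply connected four-dimensional example, and for examples in the
remaining dimensions \cite[Questions~10.5--10.7]{Iida}.

We obtain simply connected infinite families in all dimensions in which the problem
can have a solution.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\geq2$ there exist a compact simply connected smooth $2n$--manifold $X$,
Stein data $(J_k,\rho_k)$ on $X$, and diffeomorphisms $\tau_k$ of $Y=\partial X$,
for $k=1,2,\ldots$, with the following properties. Write
$\lambda_k=d^c_{J_k}\rho_k$ and $\omega_k=d\lambda_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The boundaries are strictly contactomorphic:
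$\tau_k^*(\lambda_k|_Y)=\lambda_1|_Y$.
\item The $J_k$ are all homotopic as almost complex structures, and $c_1(J_k)=0$.
\item For $j\neq k$, the compact manifolds $(X,\omega_j)$ and $(X,\omega_k)$ are not
symplectomorphic, and neither are their completions.
\item For $j\neq k$, the Weinstein structure associated with $(J_j,\rho_j)$ is not
Weinstein homotopic, or even Liouville homotopic, to the pullback of that associated
with $(J_k,\rho_k)$ by any diffeomorphism.
\item If $n=2$, then $b_2(X)=2$. If $n\geq3$, then $\tau_k=\id$ for all $k$, and the
homotopies in \textup{(ii)} can be chosen so that the common contact structure stays
a complex subbundle.
\end{enumerate}
\end{theorem}

\begin{corollary}[Solution of the Main problem in all dimensions]\label{cor:main}
The Main problem has a solution in real dimension $2n$ if and only if $n\geq2$.
For each such $n$ there are infinitely many simply connected Stein domains, any two
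of which form a solution.
\end{corollary}

A compact four-manifold carries only finitely many first Chern classes of Stein
structures \cite[Proposition~4.6]{Yasui}. We know of no earlier compact four-manifold
with infinitely many Stein structures that remain inequivalent after pullback by
arbitrary diffeomorphisms, even with no condition on the contact boundaries.

Part~(v) solves the analogue for $n\geq3$ of Iida's marked problem
\cite[Question~10.3]{Iida}, in which the boundary identification must extend to a
diffeomorphism of the fillings. We do not solve the marked problem for $n=2$, and we
do not address Problem~4.96 for closed manifolds.

\subsection*{Earlier work and method}

In dimension four we attach three $2$--handles to the product of an annulus and a
pair of pants, after moving the attaching link by a power of a contactomorphism.
Moving an attaching link in this way is a known source of infinite families of
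fillings; see for instance \cite{Ozbagci}. The new point is that our contactomorphism
has the same effect on the framed link as a diffeomorphism of the product, so the
smooth type does not change. The induced trivialization of the canonical bundle does
change. The idea of separating smoothly identical objects by a grading goes back to
Chekanov \cite{Chekanov}.

In higher dimensions we start from bundles over a surface whose contact boundary is
independent of the monodromy. Such fillings were used by Kartal \cite{Kartal} for
the pairs mentioned above, and by Zhou \cite{Zhou} to obtain infinitely many
Weinstein fillings of one contact manifold. Zhou asks whether there can be infinitely
many with the same formal data, and Theorem~\ref{thm:main} shows that there can.
Lazarev \cite{Lazarev} has a different construction of finite collections of fillings
with prescribed topology. Our new step is to absorb the monodromy into Lefschetz
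critical points, as in the fishtail trick of four-manifold topology \cite{GompfCS},
and then to stabilize the corresponding handles. The absorption survives smoothly and
fails symplectically.

Both constructions use the known principle that subcritical and stabilized handles
do not affect symplectic cohomology; compare \cite{Cieliebak,BEE,AS}. We need it over
finite fields and in dimension four, so we derive it from the work of
Ganatra--Pardon--Shende.

\subsection*{Organization}

Section~\ref{sec:conventions} collects conventions and three standard lemmas.
Section~\ref{sec:stabilized} treats stabilized handles. Section~\ref{sec:four}
constructs the four-dimensional domains, and Section~\ref{sec:grading} computes
their symplectic cohomology. Sections~\ref{sec:bundles} and~\ref{sec:absorb} give
the construction for $n\geq3$. Section~\ref{sec:proof} proves the Main Theorem, and
Section~\ref{sec:further} discusses what remains open.

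\section{Conventions and preliminaries}\label{sec:conventions}

Contact structures are cooriented. A \emph{Stein datum} on a compact manifold $X$ is
a complex structure $J$ with a strictly plurisubharmonic function $\rho\leq0$ having
$\partial X$ as its regular zero level. Its Liouville form is
$d^c_J\rho=-d\rho\circ J$. We write $\widehat X$ for the completion of a Liouville
domain $X$. We call a Liouville domain \emph{Weinstein} if it is Liouville homotopic
to one that carries a Weinstein structure. Our general reference is \cite{CE}.

A \emph{grading} of $X$ is a homotopy class $\g$ of trivializations of
$\det_{\C}TX$. It makes symplectic cohomology $SH^*(X,\g;\K)$, with coefficients in a
field $\K$, a $\Z$--graded vector space. We include orbits in all free homotopy
classes. If $\dim X=2n$, an orbit has degree $n-\mu_{CZ}$, so that
$H^*(X;\K)\to SH^*(X,\g;\K)$ preserves degree. Gradings form a torsor over
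$H^1(X;\Z)$. We fix the sign of the action so that replacing $\g$ by $\g+\nu$ raises
the degree of an orbit $x$ by $2\nu([x])$. A simply connected domain with $c_1=0$
has a unique grading, which we omit from the notation.

\begin{lemma}[Invariance]\label{lem:invariance}
Let $X$ and $X'$ be simply connected Liouville domains with $c_1=0$. Suppose that
\textup{(a)} they are symplectomorphic, or \textup{(b)} they are Liouville homotopic
after pullback by a diffeomorphism, or \textup{(c)} their completions are
symplectomorphic. Then $SH^*(X;\K)\cong SH^*(X';\K)$ as graded vector spaces, for
every field $\K$.
\end{lemma}

\begin{proof}
If $f:X\to X'$ is a symplectomorphism, the forms $(1-t)\lambda+tf^*\lambda'$ have a
common differential, and their Liouville vector fields are convex combinations of
two outward pointing fields. Thus (a) implies (b). By \cite[Proposition~11.8]{CE},
(b) implies (c). A symplectomorphism of the completions is exact and preserves the
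gradings, because $H^1=0$. Symplectic cohomology is invariant under exact
symplectomorphisms of completions, with no condition at infinity, as one sees by
applying Viterbo restriction to two interleaved exhaustions
\cite[Section~7]{SeidelBiased}.
\end{proof}

\begin{lemma}[Stein realization]\label{lem:stein}
Let $(X,\lambda)$ be a Weinstein domain with boundary contact structure $\xi$, and
let $\alpha$ be any contact form for $\xi$. There is a Stein datum $(J,\rho)$ on $X$
with $d^c_J\rho|_{\partial X}=\alpha$, and a Liouville homotopy from $\lambda$ to
$d^c_J\rho$ along which the boundary contact structure is constant.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1(a) and Chapter~13]{CE}, $\lambda$ is Liouville homotopic to the
Liouville form of a Stein datum. Extend the Gray isotopy of the boundary to an
isotopy of $X$ and pull the homotopy back by it. The contact structure is now
constant. By \cite[Lemma~6.1]{Iida}, the defining function can then be deformed
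through strictly plurisubharmonic defining functions, with $J$ fixed, so as to
multiply the boundary form by any given positive function.
\end{proof}

The mean index $\hat\mu$ of a periodic orbit is defined even when the orbit is
degenerate. It depends continuously on the linearized flow, is additive under direct
sums, and satisfies $|\mu_{CZ}-\hat\mu|\leq n$ for nondegenerate orbits \cite{SZ}.

\begin{lemma}[Orbits of very negative index]\label{lem:index}
Let $(X,\g)$ be a graded Liouville domain of dimension $2n$. If every closed Reeb
orbit in $\partial X$ has $\hat\mu\leq-(n+2)$, then
$SH^d(X,\g;\K)\cong H^d(X;\K)$ for all $d\leq n$.
\end{lemma}

\begin{proof}
Use a cofinal family of Hamiltonians that are small Morse functions on $X$ and radial
on the end. Their nonconstant orbits are reparametrized Reeb orbits and have the same
mean indices. After a sufficiently small nondegenerate perturbation of each
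Hamiltonian, every nonconstant orbit has degree $n-\mu_{CZ}\geq-\hat\mu>n+1$. The
quotient of the Floer complex by the Morse subcomplex therefore vanishes in degrees
at most $n+1$. Now pass to the direct limit.
\end{proof}

\section{Handles along stabilized Legendrian spheres}\label{sec:stabilized}

\subsection*{Stabilization}

Let $X$ be a Liouville domain of dimension $2n\geq4$, let $\Lambda\subset\partial X$
be a Legendrian sphere, and let $O\subset\partial X$ be a Darboux ball meeting
$\Lambda$. The symplectization of $O$ contains a Lagrangian disk filling a small
Legendrian unknot. A cylindrical neighborhood of this disk is a Liouville sector
$T^*B^n\subset\widehat X$, in which the disk is the fiber over $0$ and whose boundary
at infinity $S^*B^n$ lies in $O$. Use coordinates $(x,z)\in\R^{n-1}\times\R$ on $B^n$.

After a Legendrian isotopy supported in $O$, the sphere $\Lambda$ passes through a
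point of $S_0^*B^n$, and its germ there is the upward conormal of the cusp front
$z=\pm x_1^{3/2}$. By general position it meets $S_0^*B^n$ nowhere else. After
shrinking $B^n$, the intersection $\Lambda\cap S^*B^n$ is exactly this conormal.

Choose a smooth function $h:\R^{n-1}\to[-2,2]$ which equals $1$ outside a small ball
about the origin, has $0$ as a regular value, and satisfies
\[
 U:=\{h\leq0\}\subset\{x_1>0\},\qquad
 h=1-x_1/a\quad\text{near }[0,a]\times\{0\}
\]
for some $a>0$. If $n\geq3$, we also require $U\cong S^1\times D^{n-2}$. Replace the
cusp front by
\begin{equation}\label{eq:front}
 z=\pm x_1^{3/2}h(x).
\end{equation}
We call the resulting Legendrian sphere \emph{stabilized}. A link is
\emph{stabilized} if this has been done to every component, in disjoint Darboux balls
each of which meets only its own component.

This is the stabilization of \cite[Section~7.4]{CE}, in which one sheet is pushed
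through the other over $U$. For $n\geq3$ we have $\chi(U)=0$, so the new link is
formally Legendrian isotopic to the old one \cite[Proposition~7.23]{CE}; see also
\cite{Murphy}. For $n=2$ the smooth link type is preserved, but the contact framing
changes.

\subsection*{Floer-theoretic input}

Write $\W(X,\Lambda)$ for the idempotent-complete pretriangulated envelope of the
wrapped Fukaya category over $\K$ of a graded Liouville manifold or sector, stopped
at $\Lambda$. An inclusion of stopped sectors induces a functor, which takes linking
disks to linking disks \cite[Section~1.1]{GPS2}. We use the following results.

\begin{theorem}[Specialized forms of known results]\label{thm:input}
Let $X_0$ and $X$ be Weinstein domains of dimension $2n$, where $X$ is graded and is
obtained from $X_0$ by attaching one Weinstein handle along $\Lambda$. Give $X_0$ the
restricted grading.
\begin{enumerate}[label=\textup{(\roman*)}]
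\item If the handle is subcritical, then $\W(X)\simeq\W(X_0)$. If it is critical,
then $\W(X)$ is the homotopy pushout of
\[
 \W(X_0,\Lambda)\longleftarrow\W(T^*S^{n-1})\longrightarrow\W(T^*D^n).
\]
The last two categories are generated by cotangent fibers. The fiber of
$T^*S^{n-1}$ is sent to the linking disk of $\Lambda$ on the left and to the fiber on
the right \cite[Theorem~1.28 and Corollary~1.29]{GPS2}.
\item For Legendrian $\Lambda$, the quotient of $\W(X_0,\Lambda)$ by the linking disk
is $\W(X_0)$ \cite[Theorem~1.20]{GPS2}.
\item The open--closed map $HH_{*-n}(\W(X))\to SH^*(X)$ is an isomorphism, and
likewise for $X_0$ \cite[Theorem~1.4]{CDGG}.
\item Let $\Omega$ be a real analytic manifold and $L\subset S^*\Omega$ a closed
subanalytic Legendrian. Then $\W(T^*\Omega,L)^{\mathrm{op}}$ is equivalent to the
category of compact objects among sheaves with microsupport at infinity in $L$. The
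linking disk at a smooth point of $L$ corepresents the microstalk at that point
\cite[Theorem~1.1]{GPS3}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:linking}
If $\Lambda\subset\partial X$ is a stabilized Legendrian sphere, its linking disk is
a zero object of $\W(X,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset B^n$ be an open box lying over a small neighborhood of
$[0,a]\times\{0\}$ and tall enough to contain both sheets of \eqref{eq:front}. In
$\Omega$ the front is the product of a cube with the plane curve
\[
 z=\pm x_1^{3/2}(1-x_1/a),
\]
which has one cusp and one crossing. Put $L=\Lambda\cap S^*\Omega$. Since $T^*\Omega$
is contractible, the grading and orientation data of $X$ restrict to the standard
ones. It suffices to prove that the linking disk vanishes in $\W(T^*\Omega,L)$. By
Theorem~\ref{thm:input}(iv), we must show that every sheaf with microsupport in $L$
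has zero microstalk.

Such a sheaf is constant along the cube, so the description in
\cite[Section~3]{STZ} of sheaves on a plane front applies. Let $A_s,A_w,A_e,A_n$ be
its stalks in the regions south, west, east and north of the crossing. They form a
commutative square
\[
\begin{array}{ccc}
 A_s&\longrightarrow&A_w\\
 \downarrow&&\downarrow\\
 A_e&\longrightarrow&A_n .
\end{array}
\]
The condition at the crossing says that the induced map
\[
 \Cone(A_s\to A_w)\longrightarrow\Cone(A_e\to A_n)
\]
is a quasi-isomorphism. This map factors through $\Cone(A_s\to A_n)$. The two arcs
bounding the western region meet at the cusp, and the condition there says that
$A_s\to A_w\to A_n$ is a quasi-isomorphism. Hence $\Cone(A_s\to A_n)$ is acyclic, and
so is the microstalk $\Cone(A_s\to A_w)$.
\end{proof}

\begin{proposition}\label{prop:invisible}
Let $X$ be obtained from a Weinstein domain $X_0$ by attaching critical Weinstein
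handles along a stabilized link, and then possibly some subcritical handles. For
every grading $\g$ of $X$ and every field $\K$,
\[
 SH^*(X,\g;\K)\cong SH^*(X_0,\g|_{X_0};\K)
\]
as graded vector spaces.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:input}(iii), it is enough to show $\W(X)\simeq\W(X_0)$. Attaching
one handle leaves the Darboux balls of the other components intact, so we may treat
the handles one at a time. Subcritical handles are covered by
Theorem~\ref{thm:input}(i).

For a critical handle, the fiber of $T^*S^{n-1}$ has zero image in the pushout
$\W(X)$, by Lemma~\ref{lem:linking}. Quotients commute with pushouts, so the pushout
is unchanged if we divide each of the three categories by the image of this fiber.
Two of them become zero. The third becomes $\W(X_0)$, by
Theorem~\ref{thm:input}(ii).
\end{proof}

\section{Twisted handle attachments in dimension four}\label{sec:four}

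\subsection*{The product domain}

Start with the annulus $\{(s,q):|s|\leq1,\ q\in\R/2\pi\Z\}$ and the Liouville form
$s\,dq$. Attach a Weinstein $1$--handle with both feet on $\{s=1\}$. The result is a
pair of pants $(\Sigma,\lambda_\Sigma)$. Denote its oriented boundary circles by
$\partial_1,\partial_2,\partial_3$, where $\partial_1=\{s=-1\}$. The cocore $e$ of the
handle joins $\partial_2$ to $\partial_3$. Intersection with $e$ defines a class
$\delta\in H^1(\Sigma;\Z)$ with
\begin{equation}\label{eq:delta}
 \delta(\partial_1)=0,\qquad\delta(\partial_2)=1,\qquad\delta(\partial_3)=-1.
\end{equation}

Call a smooth function on the completion of a Liouville domain a \emph{radial
cutoff} if it vanishes on the domain and, outside it, is an unbounded function of the
radial coordinate with positive derivative. Choose a radial cutoff $f$ on
$\widehat\Sigma$, give $T^*S^1$ the form $p\,d\theta$, and put
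\[
 P=\{p^2+f\leq1\}\subset T^*S^1\times\widehat\Sigma,\qquad Y_0=\partial P.
\]
The Liouville field of $p\,d\theta+\lambda_\Sigma$ is outward transverse to $Y_0$.
Thus $P$ is a Weinstein domain with completion $T^*S^1\times\widehat\Sigma$. As a
smooth manifold,
\[
 P=S^1\times H,\qquad H=\{p^2+f\leq1\}\subset\R\times\widehat\Sigma,
\]
and $H$ is a handlebody of genus two, namely $[-1,1]\times\Sigma$ with rounded
corners.

Let $b=\{p=1,\ s=0\}\subset\partial H$, oriented so that it is homotopic in $H$ to
$\partial_1$. Let $D\subset H$ be the part of $H$ lying over the completed cocore. It
is a properly embedded disk disjoint from $b$. Cutting $H$ along $D$ gives a solid
torus, and $b$ is a longitude of it. In particular $b\cup\partial D$ does not
separate $\partial H$.

\begin{lemma}[The smooth twist]\label{lem:annulus}
There are simple closed curves $c,\gamma\subset\partial H$ such that:
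\begin{enumerate}[label=\textup{(\roman*)}]
\item $c$ is disjoint from $b\cup\gamma$, and $\gamma$ meets each of $b$ and
$\partial D$ transversely in one point;
\item if $t_b$ and $t_c$ are Dehn twists of the same handedness about $b$ and $c$,
then $t_bt_c^{-1}$ extends to a diffeomorphism of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $\partial H$ along $b\cup\partial D$ gives a sphere with four holes. Let $c$
be a curve in it that separates one copy of $b$ and one copy of $\partial D$ from the
other two holes. Then $\partial H=Q\cup Q'$, where $Q$ and $Q'$ are pairs of pants,
each bounded by $b$, $\partial D$ and $c$. Let $\gamma$ be the union of an arc in $Q$
and an arc in $Q'$, both joining $b$ to $\partial D$. This gives (i).

The surface $Q\cup D$ is an annulus with boundary $b\cup c$. Smooth it and push its
interior into $\Int H$. In a product neighborhood $(S^1\times[0,1])\times[0,1]$ of
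this annulus, rotate the circle factor through an angle that goes from $0$ to $2\pi$
with the last coordinate. This diffeomorphism of $H$, or its inverse, restricts to
$t_bt_c^{-1}$ on $\partial H$.
\end{proof}

Orient $\gamma$ and choose the handedness of the twists so that
\begin{equation}\label{eq:signs}
 \delta(\gamma)=1,\qquad [t_b(\gamma)]=[\gamma]-[b].
\end{equation}
Take $t_c$ to be supported in a closed annulus $A_c$ disjoint from $\gamma$ and from
the support of $t_b$.

A grading $\g$ of $P$ trivializes the contact structure $\xi_0$ on $Y_0$, and so
defines the rotation number $\rot_\g(K)$ of an oriented Legendrian knot. There is a
universal sign $\epsilon$ with
\begin{equation}\label{eq:rot}
 \rot_{\g+\nu}(K)=\rot_\g(K)+\epsilon\,\nu([K]).
\end{equation}
The grading extends over the Weinstein handle attached along $K$ exactly when
$\rot_\g(K)=0$ \cite[Proposition~2.3]{Gompf}. Extend $\partial_q$ to a nowhere
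vanishing vector field $V$ on $\widehat\Sigma$, and let $\g_*$ be the grading of $P$
given by the Lagrangian frame $(\partial_\theta,V)$.

\begin{lemma}[The contact twist]\label{lem:contact}
There is a contactomorphism $\Phi$ of $Y_0$, supported near $S^1\times b$ and smoothly
isotopic to $\id\times t_b$, such that $\rot_{\g_*}(\Phi(K))=\rot_{\g_*}(K)$ for every
oriented Legendrian knot $K$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ let $N=\{p=1,\ |s|\leq\varepsilon\}\subset Y_0$. On $N$ the
contact form is $\alpha=d\theta+s\,dq$. Choose a function $\chi(s)$ which is $0$ near
$s=-\varepsilon$ and $\pm2\pi$ near $s=\varepsilon$, with $\chi'$ even and with the
sign determined by the handedness of $t_b$. Put
\[
 \Phi(\theta,s,q)=
 \Bigl(\theta-\int_{-\varepsilon}^s r\chi'(r)\,dr,\ s,\ q+\chi(s)\Bigr).
\]
The integrand is odd, so $\Phi$ is the identity near $\partial N$ and extends to
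$Y_0$. We have
\[
 \Phi^*\alpha=d\theta-s\chi'\,ds+s\,(dq+\chi'\,ds)=\alpha .
\]
Scaling the integral to zero gives an isotopy to $\id\times t_b$.

On $N$ the Reeb field is $\partial_\theta$, and $v=\partial_q-s\partial_\theta$ is a
section of $\xi_0$. The frames $(\partial_\theta,v)$ and $(\partial_\theta,V)$ span
the same oriented Lagrangian plane. Hence $v$ extends to a nowhere vanishing section
of $\xi_0$ representing $\g_*$. Since $\Phi$ preserves $s$, $\partial_\theta$ and
$\partial_q$, it preserves this section, and therefore the rotation numbers.
\end{proof}

\subsection*{The gradings}

Every grading of $\Sigma$ determines integers $w_1,w_2,w_3$ such that
\begin{equation}\label{eq:SHsurface}
 SH^*(\Sigma;\F_2)\cong H^*(\Sigma;\F_2)\oplus
 \bigoplus_{i=1}^3\bigoplus_{j\geq1}H^{*-2jw_i}(S^1;\F_2).
\end{equation}
Indeed, the $j$--fold covers of the $\partial_i$ lie in distinct nontrivial free
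homotopy classes, so each contributes its local Floer cohomology; compare
\cite[Section~3]{SeidelBiased}. The integer $w_i$ is minus the winding number of the
tangent of $\partial_i$ relative to the grading. By the Poincar\'e--Hopf theorem,
$w_1+w_2+w_3=-\chi(\Sigma)=1$. Changing the grading by $\nu$ adds $\nu(\partial_i)$ to
$w_i$, so each triple with sum $1$ comes from exactly one grading.

For $k\geq0$ let $\g_k$ be the product of the grading of $T^*S^1$ given by
$\partial_\theta$ and the grading of $\Sigma$ with
\begin{equation}\label{eq:weights}
 (w_1,w_2,w_3)=(1,k,-k).
\end{equation}
The field $V$ is tangent to $\partial_1$, so its grading has $w_1=0$. By
\eqref{eq:delta} we therefore have
\begin{equation}\label{eq:gk}
 \g_k=\g_*+\nu+k\delta,\qquad\text{where }\nu(b)=1,
\end{equation}
for a class $\nu$ that is independent of $k$. Both $\nu$ and $\delta$ are pulled back
from $\Sigma$.

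\subsection*{The domains}

Choose a Legendrian link
\[
 \Lambda=\Lambda_1\cup\Lambda_2\cup\Lambda_3\subset Y_0\setminus(S^1\times A_c)
\]
whose components are homotopic in $Y_0$ to $S^1\times\{\mathrm{pt}\}$,
$\{\mathrm{pt}\}\times b$ and $\{\mathrm{pt}\}\times\gamma$. This is possible by
Lemma~\ref{lem:annulus}(i) and Legendrian approximation. Stabilize $\Lambda$, using
Darboux balls disjoint from $S^1\times A_c$ and from the support of $\Phi$. Then add
small zigzags outside these balls until
\begin{equation}\label{eq:rotzero}
 \rot_{\g_0}(\Lambda_i)=0\qquad(i=1,2,3).
\end{equation}
For $k\geq0$, let $X_k$ be the Weinstein domain obtained from $P$ by attaching
$2$--handles along $\Phi^k(\Lambda)$. This link is again stabilized.

\begin{proposition}\label{prop:four}
The domains $X_k$ have contactomorphic boundaries and are orientation-preservingly
diffeomorphic to one another. They are simply connected and have $b_2=2$.
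\end{proposition}

\begin{proof}
The contactomorphism $\Phi^k$ carries $\Lambda$ to $\Phi^k(\Lambda)$, so it induces a
contactomorphism between the Legendrian surgeries $\partial X_0$ and $\partial X_k$.

Let $\iota$ be the attaching embedding of the three handles of $X_0$, chosen with
image disjoint from $S^1\times A_c$. A contactomorphism preserves contact framings,
so $X_k$ has attaching embedding $\Phi^k\circ\iota$. By Lemma~\ref{lem:annulus}(ii)
there is a diffeomorphism $\Psi$ of $P$ with boundary value
$\id\times t_bt_c^{-1}$. Since $\id\times t_c$ is the identity on the image of $\iota$
and commutes with $\id\times t_b$, we have
\[
 \Psi^k\circ\iota=(\id\times t_b)^k\circ\iota .
\]
By Lemma~\ref{lem:contact} this embedding is isotopic to $\Phi^k\circ\iota$. Thus,
after an isotopy, $\Psi^k$ extends over the handles to an orientation-preserving
diffeomorphism $X_0\to X_k$.

The curve $b$ generates the fundamental group of $H$ cut along $D$, and $\gamma$
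crosses $D$ once. Hence $b$ and $\gamma$ normally generate $\pi_1(H)$, and the three
attaching circles normally generate $\pi_1(P)=\Z\times\pi_1(H)$. So $X_0$ is simply
connected. It has the homotopy type of a $2$--complex with Euler characteristic
$\chi(P)+3=3$, which gives $b_2=2$.
\end{proof}

\section{Symplectic cohomology detects the twisting}\label{sec:grading}

\begin{lemma}\label{lem:extends}
The grading $\g_k$ extends over $X_k$. In particular $c_1(X_k)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:signs}, the classes of the attaching circles in $H_1(P;\Z)$ are
\[
 [\Phi^k\Lambda_1]=[\Lambda_1],\qquad
 [\Phi^k\Lambda_2]=[\Lambda_2],\qquad
 [\Phi^k\Lambda_3]=[\gamma]-k[b].
\]
The class $\delta$ vanishes on the first two. For the third, \eqref{eq:signs} and
\eqref{eq:gk} give
\[
 (\nu+k\delta)([\gamma]-k[b])=\nu(\gamma)-k+k=\nu(\gamma).
\]
So $(\nu+k\delta)([\Phi^k\Lambda_i])=\nu([\Lambda_i])$ for each $i$. Using
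\eqref{eq:rot}, Lemma~\ref{lem:contact} and \eqref{eq:rotzero}, we obtain
\[
 \rot_{\g_k}(\Phi^k\Lambda_i)
 =\rot_{\g_*}(\Lambda_i)+\epsilon\,\nu([\Lambda_i])
 =\rot_{\g_0}(\Lambda_i)=0. \qedhere
\]
\end{proof}

\begin{theorem}[Detection in dimension four]\label{thm:four}
For $k\geq2$, the largest negative integer $d$ with $SH^d(X_k;\F_2)\neq0$ is
$d=2-2k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extends}, the unique grading of $X_k$ restricts to $\g_k$ on $P$.
Proposition~\ref{prop:invisible} and the K\"unneth formula \cite{Oancea} give
\[
 SH^*(X_k;\F_2)\cong SH^*(P,\g_k;\F_2)
 \cong SH^*(T^*S^1;\F_2)\otimes SH^*(\Sigma;\F_2),
\]
where $\Sigma$ is graded by \eqref{eq:weights}. The first factor is nonzero exactly in
degrees $0$ and $1$. By \eqref{eq:SHsurface}, the negative degrees in which the second
factor is nonzero are $-2jk$ and $-2jk+1$ for $j\geq1$. For the tensor product they
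are therefore $-2jk$, $-2jk+1$ and $-2jk+2$. The largest is $2-2k$.
\end{proof}

\section{Fillings fibered over a surface}\label{sec:bundles}

In this section and the next, $n\geq3$. The letters $\Sigma$ and $Y_0$ are given new
meanings.

Let $F$ be the Milnor fiber of $z_1^{2n}+\cdots+z_n^{2n}$. It is a Weinstein domain of
dimension $2n-2$ with $c_1=0$, homotopy equivalent to a wedge of $(n-1)$--spheres. A
distinguished collection of Lagrangian vanishing spheres $S_1,\ldots,S_m\subset\Int F$
gives a basis of $H_{n-1}(F;\Z)$. We choose the domain so that the Reeb flow on
$\partial F$ is, up to speed, the diagonal circle action on the link. For a homogeneous
polynomial of degree $d$ in $n$ variables, the holomorphic volume form has weight
$n-d$ under this action, so the $j$--fold orbits have mean index $2j(n-d)$; compare
\cite[Section~4c]{SeidelGraded}. In our case
\begin{equation}\label{eq:meanF}
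 \hat\mu=-2nj .
\end{equation}
Let $\sigma_i$ be a Dehn twist about $S_i$, supported in $\Int F$, and let $\G$ be the
group of symplectomorphisms generated by $\sigma_1,\ldots,\sigma_m$.

\begin{lemma}\label{lem:infinite}
The image of $\G$ in $\operatorname{Aut}H_{n-1}(F;\Z)$ is infinite.
\end{lemma}

\begin{proof}
This is classical, and we recall the argument. The product of the $(\sigma_i)_*$, in a
suitable order, is the monodromy of the singularity. Its eigenvalues are
$\exp(\pi\sqrt{-1}(a_1+\cdots+a_n)/n)$ with $1\leq a_i\leq2n-1$
\cite[Theorem~9.1]{Milnor}. Taking all $a_i=1$, or all $a_i=2$, shows that $-1$ and
$1$ both occur.

If $n$ is even, each $(\sigma_i)_*$ is a transvection. One of them is nontrivial, and
so has infinite order. If $n$ is odd, each $(\sigma_i)_*$ is a reflection along
$[S_i]$. The $[S_i]$ are linearly independent, so a nonzero vector fixed by the
monodromy is fixed by every $(\sigma_i)_*$. If the image of $\G$ were finite, this
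vector would be orthogonal to the basis $[S_1],\ldots,[S_m]$ for an invariant inner
product, which is impossible.
\end{proof}

Let $\Sigma$ be a Weinstein surface of genus $n$ with connected boundary. Choose a
nonseparating cocore arc $e$, and a simple closed curve $a\subset\Int\Sigma$ homologous
to $e$ relative to the boundary. With radial cutoffs $u$ on $\widehat F$ and $v$ on
$\widehat\Sigma$, put
\[
 E_{\id}=\{u+v\leq1\}\subset\widehat F\times\widehat\Sigma,\qquad
 Y_0=\partial E_{\id}.
\]
The interior of $E_{\id}$ contains $F\times\Sigma$. For $\varphi\in\G$, let
$E_\varphi$ be obtained by cutting along $F\times a$ and regluing by
$\varphi\times\id$. The product symplectic form descends to $E_\varphi$.

Since $H^1(F;\R)=0$ and $\partial F$ is connected, we can write
$\varphi^*\lambda_F=\lambda_F+dh$ with $h$ supported in $\Int F$. Let $\chi$ be a
function on the cut surface that equals $1$ near the side of $a$ from which we glue
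and vanishes outside a collar of that side. Then
$\lambda_F+\lambda_\Sigma+d(\chi h)$ descends to a Liouville form on $E_\varphi$,
and it equals the product form near the boundary. Thus every $E_\varphi$ is a
Liouville domain with boundary $Y_0$, and they all induce the same contact form.

\begin{lemma}[Compare \cite{Kartal,Zhou}]\label{lem:weinstein}
The domain $E_\varphi$ is Weinstein.
\end{lemma}

\begin{proof}
Up to Liouville homotopy, $E_\varphi$ is the flat $F$--bundle over $\Sigma$ whose
monodromy along a loop is $\varphi$ raised to its intersection number with $a$. The
same flat bundle is obtained by regluing along $e$. After multiplying $\lambda_\Sigma$
by a large constant, the primitives given by the two descriptions are both Liouville
forms, and linear interpolation joins them. The second description obtains the domain
from the product of $F$ with the cut surface by attaching $F\times T^*[0,1]$ along two
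Liouville hypersurfaces isomorphic to $F$. Since $F$ is Weinstein, this attachment is
a Weinstein cobordism \cite[Theorem~1.8]{Avdek}, \cite[Section~3.1]{Eliashberg}.
\end{proof}

\begin{proposition}\label{prop:SHbundle}
For every grading $\g$ of $E_\varphi$ and every field $\K$,
\[
 SH^{n-1}(E_\varphi,\g;\K)\cong
 \ker\bigl(\varphi^*-1:H^{n-1}(F;\K)\to H^{n-1}(F;\K)\bigr).
\]
\end{proposition}

\begin{proof}
The Reeb flow on $Y_0$ is a reparametrization of the Hamiltonian flow of $u+v$, and
corresponding orbits have the same mean index. A closed orbit is a pair $(x,y)$. Here
$x$ is constant or covers a simple Reeb orbit in a radial level of $\widehat F$, say
$j\geq0$ times. Likewise $y$ covers a circle parallel to $\partial\Sigma$, say
$l\geq0$ times. We have $(j,l)\neq(0,0)$, because $u+v=1$ on $Y_0$.

In each factor the linearized flow is that of a circle action composed with a shear,
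and the shear does not contribute to the mean index. By \eqref{eq:meanF} and the
Poincar\'e--Hopf theorem, in a product trivialization we have
\[
 \hat\mu(x,y)=-2nj+2l\chi(\Sigma)=-2nj-2(2n-1)l\leq-2n\leq-(n+2).
\]
Since $n\geq3$, inclusion and projection give $\pi_1(Y_0)\cong\pi_1(\Sigma)$. Every
closed orbit is therefore null-homologous in $Y_0$, and its mean index does not depend
on the trivialization.

Lemma~\ref{lem:index} now gives
$SH^{n-1}(E_\varphi,\g;\K)\cong H^{n-1}(E_\varphi;\K)$. The space $E_\varphi$ is
homotopy equivalent to an $F$--bundle over a graph, with monodromy group generated by
$\varphi$. Since $H^{n-2}(F;\K)=0$, the group $H^{n-1}(E_\varphi;\K)$ is the space of
$\varphi^*$--invariants in $H^{n-1}(F;\K)$.
\end{proof}

\section{Absorbing the monodromy}\label{sec:absorb}

Suppose that two compact symplectic manifolds $(X,\omega)$ and $(X',\omega')$ are
identified near their boundaries. A \emph{formal equivalence} is a diffeomorphism
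$\Psi:X\to X'$ which is the identity near the boundary, and for which $\Psi^*\omega'$
is homotopic to $\omega$ through nondegenerate $2$--forms that equal $\omega$ near the
boundary. We shall attach one cobordism to all the $E_\varphi$ so that they become
formally equivalent.

First we add Lefschetz critical points. Enlarge $F$ and $\Sigma$ by collars to $F^+$
and $\Sigma'$ so that $E_{\id}\subset\Int(F^+\times\Sigma')$, and enlarge $\Sigma'$ by
a further collar to $\Sigma^+$. In this last collar choose disjoint disks
$D_1,\ldots,D_m$, and disjoint arcs $\ell_i$ from $\partial D_i$ to
$\partial\Sigma^+$. By the standard local model \cite[Section~1]{SeidelLES}, there is
an exact Lefschetz fibration $Z_{\id}\to\Sigma^+$ with fiber $F^+$ such that:
\begin{itemize}
\item there is one critical point over each $D_i$, with vanishing cycle $S_i$;
\item over the complement of the disks it is the symplectic product, cut along each
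$F\times\ell_i$ and reglued by $\sigma_i$;
\item it contains the symplectic product $(F^+\setminus F)\times\Sigma^+$.
\end{itemize}
After rounding corners, $Z_{\id}=E_{\id}\cup W^+$. Up to Liouville homotopy, the
cobordism $W^+$ consists of $m$ critical Weinstein handles attached along a Legendrian
link in $Y_0$ \cite[Section~6]{GP}. Put $Z_\varphi=E_\varphi\cup W^+$. This is
$Z_{\id}$ reglued along $F\times a$ by $\varphi$.

\begin{lemma}[Absorption]\label{lem:absorb}
For every $\varphi\in\G$ there is a formal equivalence $Z_{\id}\to Z_\varphi$.
\end{lemma}

\begin{proof}
Let $a'\subset\Int\Sigma$ be a parallel copy of $a$, on the side from which we glue.
Regluing $Z_\varphi$ along $F\times a'$ by $\sigma_i^{\pm1}$ gives
$Z_{\varphi\sigma_i^{\pm1}}$. By induction on word length, it suffices to show that
this regluing preserves the formal equivalence class.

Join $a'$ to $D_i$ by an arc that avoids $a$, the arcs $\ell_j$, and the other disks.
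Thickening it gives a pair of pants $B\subset\Int\Sigma^+$ bounded by $a'$, a small
circle $c$ around $D_i$, and a third curve $a''$. The only cut that meets $B$ is
$\ell_i$, and it does so in one arc from $c$ to $a''$. Let
\[
 \psi=t_{a'}^{-1}\,t_{a''}\,t_c^{-1},
\]
where the Dehn twists are right-handed, area-preserving, and supported in $\Int B$.

We need two properties of $\psi$. First, orient $a'$, $a''$ and $c$ as the boundary of
$B$. The arc $\ell_i$ crosses $c$ and $a''$ with opposite signs, so
\begin{equation}\label{eq:cut}
 [\psi(\ell_i)-\ell_i]=\pm([a'']+[c])=\mp[a']\quad\text{in }H_1(B;\Z).
\end{equation}
Second, $c$ bounds a disk in $\Sigma^+$, while $a'$ and $a''$ cobound an annulus. So
there is an isotopy $\psi_t$ of $\Sigma^+$ from $\psi_0=\id$ to $\psi_1=\psi$ which is
the identity near $\partial\Sigma^+$. By Moser's theorem it can be taken
area-preserving.

The map $\id\times\psi$ over $B$, extended by the identity, is a symplectomorphism from
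$Z_\varphi$ to the manifold in which the cut $\ell_i$ is replaced by $\psi(\ell_i)$.
Suppose two systems of $\sigma_i$--cuts differ by the boundary of a $2$--chain
$\sum n_RR$ in $B$. Then the resulting manifolds are symplectomorphic, by applying
$\sigma_i^{n_R}$ to the fibers over each region $R$. Together with \eqref{eq:cut}, this
gives a symplectomorphism
\[
 \Psi_0:Z_\varphi\longrightarrow Z_{\varphi\sigma_i^{\pm1}},
\]
where we work with the manifolds before their corners are rounded. Using $\psi^{-1}$
gives the other sign. The map $\Psi_0$ is the identity over a neighborhood of
$\partial\Sigma^+$, and equals $\id\times\psi$ on $(F^+\setminus F)\times\Sigma^+$.

Choose $r:F^+\to[0,1]$ equal to $1$ near $F$ and to $0$ near $\partial F^+$. Define
$\Psi$ by replacing $\Psi_0$ on $(F^+\setminus F)\times\Sigma^+$ with
\[
 (x,y)\longmapsto\bigl(x,\psi_{r(x)}(y)\bigr).
\]
Then $\Psi$ is a diffeomorphism which is the identity near the whole boundary. Where
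it differs from $\Psi_0$, its derivative is block triangular with symplectic diagonal
blocks. Scaling the off-diagonal block to zero gives a path of bundle isomorphisms from
$d\Psi$ to a symplectic one, constant near the boundary. Pulling back the symplectic
form along this path gives the required homotopy.
\end{proof}

\begin{proposition}\label{prop:high}
There is a Weinstein cobordism $W$ with negative end $Y_0$ such that, for every
$\varphi\in\G$, the Weinstein domain $X_\varphi=E_\varphi\cup W$ has the following
properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a formal equivalence $X_{\id}\to X_\varphi$;
\item $X_\varphi$ is simply connected and $c_1(X_\varphi)=0$;
\item for every prime $p$, one has $\dim SH^{n-1}(X_\varphi;\F_p)=m$ if and only if
$\varphi$ acts trivially on $H_{n-1}(F;\F_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Stabilize the attaching link of $W^+$, and let $W^\flat$ be the resulting cobordism.
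Since $n\geq3$, the two links are formally Legendrian isotopic. Hence $W^\flat$ and
$W^+$ can be identified smoothly, relative to their negative ends, in such a way that
their symplectic forms are joined by a path $\eta_t$ of nondegenerate $2$--forms which
is constant near $Y_0$. None of these choices involves $\varphi$.

Let $\Psi$ be the formal equivalence of Lemma~\ref{lem:absorb}, now regarded as a
diffeomorphism $E_{\id}\cup W^\flat\to E_\varphi\cup W^\flat$. We join the pullback of
the symplectic form on the target to the form on the source by three homotopies: the
pullback by $\Psi$ of $\eta_t$, the homotopy of Lemma~\ref{lem:absorb}, and the
reverse of $\eta_t$. Near the boundary $\Psi$ is the identity, so there the
concatenation is a path followed by its reverse. This loop is contractible. By homotopy
extension we can deform the concatenation to be constant near the boundary. Thus $\Psi$
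is again a formal equivalence.

The domain $E_{\id}\cup W^\flat$ and its boundary have fundamental group
$\pi_1(\Sigma)$. A product grading of $E_{\id}$ extends over it, since its remaining
handles have index $n\geq3$. Attach subcritical $2$--handles along isotropic circles in
the boundary that represent generators of $\pi_1(\Sigma)$. The conformal symplectic
normal bundle of each circle has complex rank $n-2\geq1$, so its framing can be chosen
to make the grading extend. Let $W$ be the union of $W^\flat$ and these handles.

The formal equivalences extend by the identity over the new handles, which proves (i).
Part (ii) holds for $\varphi=\id$ by construction, and for all $\varphi$ by (i). The
domains are Weinstein by Lemma~\ref{lem:weinstein}. Part (iii) follows from
Propositions~\ref{prop:invisible} and~\ref{prop:SHbundle}.
\end{proof}

\section{Symplectic and Weinstein inequivalence}\label{sec:proof}

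\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=2$]
Take the domains $X_2,X_3,\ldots$ of Section~\ref{sec:four}, renumbered from $1$. By
Proposition~\ref{prop:four} we may regard them as Weinstein structures on one oriented
simply connected manifold $X$ with $b_2(X)=2$, and there are contactomorphisms $\tau_k$
from the first boundary to the $k$th, with $\tau_1=\id$. Fix a contact form $\alpha$
for the first boundary. Lemma~\ref{lem:stein} gives Stein data $(J_k,\rho_k)$ with
boundary forms $(\tau_k^{-1})^*\alpha$. This proves (i) and (v).

By Lemma~\ref{lem:extends}, $c_1(J_k)=0$. Almost complex structures on $X$ are, up to
homotopy, sections of an $S^2$--bundle. Since $X$ has the homotopy type of a
$2$--complex, two of them are homotopic when their difference class in $H^2(X;\Z)$
vanishes. Twice this class is the difference of the first Chern classes, and
$H^2(X;\Z)$ is torsion-free. This proves (ii).

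By Theorem~\ref{thm:four}, the graded vector spaces $SH^*(X,\lambda_k;\F_2)$ are
pairwise non-isomorphic. Lemma~\ref{lem:invariance} gives (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq3$]
For $\varphi\in\G$, let $\Pi(\varphi)$ be the set of primes $p$ such that $\varphi$
acts trivially on $H_{n-1}(F;\F_p)$. This set is finite whenever $\varphi$ acts
nontrivially on $H_{n-1}(F;\Z)$. For any prime $p$, the group
$\operatorname{Aut}H_{n-1}(F;\F_p)$ is finite, so by Lemma~\ref{lem:infinite} some
$\varphi$ acts nontrivially over $\Z$ and has $p\in\Pi(\varphi)$. We can therefore
choose $\varphi_1,\varphi_2,\ldots$ inductively so that the sets $\Pi(\varphi_k)$ are
finite and pairwise distinct.

Pull back the Liouville form of $X_{\varphi_k}$ to $X=X_{\id}$ by the formal
equivalence of Proposition~\ref{prop:high}(i). The resulting Liouville forms all
induce the same contact form $\alpha$ on $\partial X$. Lemma~\ref{lem:stein} replaces
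them by Stein data $(J_k,\rho_k)$ with boundary form $\alpha$. This proves (i) with
$\tau_k=\id$.

The formal equivalences and the homotopies of Lemma~\ref{lem:stein} join any two of the
$\omega_k$ through nondegenerate $2$--forms whose restrictions to $\xi=\ker\alpha$ are
positive multiples of $d\alpha|_\xi$. For each such form, the space of tame almost
complex structures preserving $\xi$ is contractible. With
Proposition~\ref{prop:high}(ii), this proves (ii) and (v).

By Proposition~\ref{prop:high}(iii), the set $\Pi(\varphi_k)$ is determined by the
groups $SH^{n-1}(X,\lambda_k;\F_p)$. Lemma~\ref{lem:invariance} gives (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n\geq2$, use the $j$th and $k$th Stein data of Theorem~\ref{thm:main}, with
$f=\id$ and $\tau=\tau_k\circ\tau_j^{-1}$. For $n=1$ there is no solution, by
\cite[Proposition~1.12]{Iida}.
\end{proof}

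\section{Further remarks and questions}\label{sec:further}

\subsection*{The marked version in dimension four}

For $n=2$, the diffeomorphisms of Proposition~\ref{prop:four} differ on the boundary
from the contactomorphisms by powers of a twist along the torus $S^1\times c$. Our
argument therefore leaves the following strong form of \cite[Question~10.3]{Iida} open.

\begin{question}\label{ques:marked}
Does Theorem~\ref{thm:main} hold for $n=2$ with $\tau_k=\id$?
\end{question}

\begin{remark}[Why Section~\ref{sec:absorb} does not apply]
The proof of Proposition~\ref{prop:high} replaces an attaching sphere by a formally
isotopic one whose linking disk is zero. For a Legendrian knot, stabilization changes
the framing of the handle. A natural substitute would be connected sum with a smoothly
slice Legendrian knot in $S^3$ that has $\operatorname{tb}=-1$ and zero linking disk.
Such a knot could not bound a Lagrangian disk, so it would be a counterexample to
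\cite[Conjecture~1.4]{BZ}.
\end{remark}

\subsection*{Smaller examples}

In both constructions the middle-dimensional homology of the initial domain survives
the handle attachments.

\begin{question}
Is there a compact contractible four-manifold with infinitely many pairwise
inequivalent Stein structures? For $n\geq3$, can the manifold in
Theorem~\ref{thm:main} be the ball?
\end{question}

\begingroup
\sloppy
\endgroup

\end{document}
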